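\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\g{{\bf g}}
\def\Z{{\bf Z}}

\begin{document}

\title{Round Groups are Nilpotent: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berend and Boshernitzan showed that a finite group is round if and only if
it is nilpotent. Their proof depends on the classification of finite simple
groups. We give a short elementary proof, based on counting the solutions of
one equation in two unknowns. It also lowers the threshold in their theorem
from $|G|^2$ to $|G|$, which is best possible up to a factor of $2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

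Let $G$ be a finite group of order $n$. By a {\it cycle} in $G$ we mean a
sequence $\g=(g_i)_{i\in\Z}$ in $G$ with $g_{i+n}=g_i$ for all $i$. It is
{\it 1-1} if $g_0,\ldots,g_{n-1}$ are all the elements of $G$. The following
notions are due to Berend and Boshernitzan \cite{BB}.

\begin{defn}
Let $k$ be a positive integer.
\begin{enumerate}
\item A cycle $\g$ is {\it $k$-round} if the cycle
$$\big(g_{i+m_1}g_{i+m_2}\cdots g_{i+m_k}\big)_{i\in\Z}$$
is 1-1 for all integers $m_1,\ldots,m_k$. It is {\it totally round} if it is
$k$-round whenever $(k,n)=1$.
\item The group $G$ is {\it $k$-round} if it has a $k$-round cycle, and
{\it round} if it has a totally round cycle.
\end{enumerate}
\end{defn}

The purpose of this note is to give a simple proof of the main theorem of
\cite{BB}, in the following stronger form.

\begin{thm}\label{main}
For a finite group $G$ of order $n$, these four statements are equivalent:
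\begin{enumerate}
\item $G$ is $k$-round for some $k\ge n$.
\item $G$ is $k$-round for all $k$ prime to $n$.
\item $G$ is round.
\item $G$ is nilpotent.
\end{enumerate}
\end{thm}

In \cite[Theorem 1.2]{BB} the first statement has $k>n^2$ in place of
$k\ge n$. That version implies (1), and follows from (2) on taking
$k=n^2+1$. Thus Theorem \ref{main} contains the original theorem.

The hard implication is $(1)\Rightarrow(4)$, and the proof in \cite{BB} is
the only earlier one we know of. It combines an averaging argument with three
outside results. The first is a bound for the Frobenius number of a set of
integers. The second is the theorem of Frobenius \cite{F} that, for $l\mid n$,
the number of solutions of $x^l=1$ in $G$ is a multiple of $l$. The third is
the theorem of Iiyori and Yamaki \cite{IY} that these solutions form a
subgroup when there are exactly $l$ of them; this rests on the classification
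of finite simple groups.

None of these results is used here. We observe that if $G$ is $k$-round and
$k=r+s$, then the equation $x^ry^s=1$ has exactly $n$ solutions, so that it
has only the obvious ones, $(z^s,z^{-r})$. It follows that, when $k\ge n$,
elements of coprime orders commute. The group theory we need is the existence
of Sylow subgroups, the nilpotence of direct products of $p$-groups, and the
fact that a non-trivial nilpotent group has a non-trivial center.

\begin{rem}
The idea of counting occurrences of $1$ in products of shifted powers of a
cycle comes from \cite[Proposition 2.5]{BB}. There it is used to bound the
number of solutions of the equations $x^l=1$; the new step is to determine
all solutions of $x^ry^s=1$ instead. A related count appears in the work of
Cocke and Ho \cite{CH}, who prove that a finite group is nilpotent if and
only if every surjective word map on it has fibers of equal size. They too
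play $n$ obvious solutions of an equation against one extra solution, but
they use a different word and obtain the extra solution from a criterion of
Cocke \cite{C} for $p$-nilpotence. For $(4)\Rightarrow(3)$ we use the
construction of \cite[Lemma 2.3]{BB}. Restricting it to a cyclic central
subgroup reduces its verification to a one-line recurrence, and makes a
separate treatment of $p$-groups and direct products unnecessary.
\end{rem}

The next two propositions are complements, and play no part in the proof of
Theorem \ref{main}. The first shows that the bound $n$ in (1) cannot be
lowered to $n/2-2$.

\begin{prop}\label{dihedral}
Let $q$ be an odd prime. The dihedral group of order $2q$, which is not
nilpotent, is $k$-round for every odd $k<q$.
\end{prop}

The second recovers the examples of \cite[Theorem 1.10]{BB} without
estimating the number of elements of orders $2$ and $3$. For almost simple
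groups, it also dispenses with the assumption that the group is large.

\begin{prop}\label{unround}
If $G$ contains two non-commuting elements of orders $2$ and $3$, then $G$ is
not $k$-round for any $k>1$. This is the case whenever $G$ contains $S_3$, or
a non-abelian simple group of order divisible by $6$.
\end{prop}

\section{Proofs}

We need one lemma.

\begin{lem}\label{key}
Let $G$ be $k$-round, and let $k=r+s$ with integers $r,s\ge0$. If $x,y\in G$
satisfy $x^ry^s=1$, then $x$ and $y$ commute.
\end{lem}

\begin{proof}
Let $\g$ be a $k$-round cycle. For every $m$, the cycle
$(g_i^r\,g_{i+m}^s)_{i\in\Z}$ is 1-1. The case $m=0$ shows that $\g$ is 1-1
and that the map $z\mapsto z^k$ is injective on~$G$. So, as $i$ and $m$ run
over the residues modulo $n$, the pair $(g_i,g_{i+m})$ runs once over
$G\times G$. For each $m$ exactly one $i$ gives $g_i^r\,g_{i+m}^s=1$. Hence
the equation $x^ry^s=1$ has exactly $n$ solutions in $G\times G$.

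The $n$ pairs
$$(x,y)=(z^s,z^{-r}),\qquad z\in G,$$
are solutions, and they are distinct because $xy^{-1}=z^k$ determines $z$.
Therefore every solution is of this form, and its two entries commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate (for the
second, take $k=n+1$).

\smallskip
$(1)\Rightarrow(4)$:
Let $x,y\in G$ have coprime orders $a,b$. Then $ab\mid n$, so $k\ge ab$. The
numbers $k,\,k-b,\,\ldots,\,k-(a-1)b$ are positive and distinct modulo $a$,
so one of them, say $r$, is a multiple of $a$. With $s=k-r$ we have
$x^r=y^s=1$, and Lemma \ref{key} gives $xy=yx$.

Now choose Sylow subgroups $P_1,\ldots,P_l$, one for each prime dividing $n$.
They commute with one another elementwise, so multiplication is a
homomorphism $P_1\times\cdots\times P_l\to G$. Its image contains every
$P_j$, hence has order $n$. Thus $G\cong P_1\times\cdots\times P_l$ is
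nilpotent.

\smallskip
$(4)\Rightarrow(3)$:
We use induction on $n$, the case $n=1$ being trivial. Take a central element
$z\ne1$, and put $H=\langle z\rangle$ and $t=|G/H|$. The nilpotent group
$G/H$ has a totally round cycle, with period $Hg_0,\ldots,Hg_{t-1}$, say.
Define $g_i$ for all $i\in\Z$ by
$$g_{i+t}=zg_i.$$
Since $z^{n/t}=1$, this is a cycle in $G$, and modulo $H$ it is the given
cycle.

Let $(k,n)=1$ and $f_i=g_{i+m_1}\cdots g_{i+m_k}$. As $(k,t)=1$, the elements
$f_0,\ldots,f_{t-1}$ represent all the cosets of $H$. As $z$ is central,
$$f_{i+t}=z^kf_i,$$
and $z^k$ generates $H$. So $f_i,f_{i+t},\ldots,f_{i+n-t}$ fill the coset
$Hf_i$. Hence the cycle $(f_i)$ is 1-1, and $(g_i)$ is totally round.
\end{proof}

\begin{rem}
In \cite[Remark 1.5]{BB} it is noted that a $k$-round group is nilpotent as
soon as $k$ exceeds the Frobenius number of the integers $b_j=n/|P_j|$. This
also follows from Lemma \ref{key}. Such a $k$ is a sum $\sum_j c_jb_j$ with
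integers $c_j\ge0$. For $x\in P_i$ and $y\in P_j$ with $i\ne j$, take
$s=c_ib_i$ and $r=k-s$. Then $x^r=y^s=1$, so the $P_j$ commute as before.
\end{rem}

\begin{proof}[Proof of Proposition \ref{dihedral}]
Let $G=\langle x,y\mid x^q=y^2=1,\ yx=x^{-1}y\rangle$ and
$H=\langle x\rangle$. Put $g_{2j}=x^j$ and $g_{2j+1}=x^jy$; this is the cycle
used in \cite[Proposition 1.9]{BB} for groups of odd order $pq$. Let $k<q$ be
odd and $f_i=g_{i+m_1}\cdots g_{i+m_k}$. Since $k$ is odd, $f_0$ and $f_1$
lie in different cosets of $H$. The relations $g_{i+2}=xg_i$ and
$g_ix=x^{(-1)^i}g_i$ give
$$f_{i+2}=x^{e}f_i,$$
where $e$ is a sum of $k$ terms $\pm1$ depending only on the $m_j$ and the
parity of $i$. Now $e$ is odd and $|e|<q$, so $x^e$ generates $H$. Hence
$f_i,f_{i+2},\ldots,f_{i+2q-2}$ fill the coset $Hf_i$, and $(f_i)$ is 1-1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unround}]
Every $k>1$ is of the form $r+s$ with $r\ge0$ even and $s\in\{0,3\}$. By
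Lemma \ref{key}, if $G$ is $k$-round then each element of order $2$ commutes
with each element of order $3$. This fails in $S_3$. It also fails in a
non-abelian simple group of order divisible by $6$, since such a group is
generated by its involutions, has an element of order $3$, and has trivial
center.
\end{proof}

\end{document}
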